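# Exact anisotropy exponent for the electrical conductivity of a monolayer of long aligned $k$-mers with defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the effective conductivities, $\sigma_x$ and $\sigma_y$, of a jammed monolayer of linear $k$-mers deposited along the $y$ axis of a square lattice. The lattice carries impurities of concentration $d_l$, the $k$-mers carry insulating defects of concentration $d_k$, and the electrical contrast is $H=\sigma_k/\sigma_l$. For fixed $d_k\in(0,1)$ and large $k$ and $H$, we prove that $\sigma_x/\sigma_l$ stays bounded, whereas $\sigma_y/\sigma_l$ equals $\min\{k,H^{1/(2-\alpha)}\}^{2-2\alpha}$ up to logarithmic factors. The exponent $\alpha$ is given exactly by the jamming coverage and the correlation length of the defects. This determines the limiting phase diagram. The percolation threshold in $d_k$ tends to zero as a power of $k$. Nevertheless, when $k$ grows faster than a power of $H$ above $1/4$ and $kd_l$ stays bounded, the layer conducts well along $y$ and poorly along $x$ over a non-vanishing interval of $d_k$.

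## 1. Introduction: electrical conductivity of aligned rods with defects

The conductivity of a mixture of a good and a poor conductor is usually discussed in terms of percolation. At high contrast it is close to that of one phase or the other, except near the percolation threshold [1]. For a statistically symmetric planar mixture it equals the geometric mean of the two conductivities [2].

Layers of elongated particles are commonly modelled by random sequential adsorption (RSA) of linear $k$-mers. The one-dimensional problem with impurities is exactly solved [3]. On a perfect square lattice, jammed configurations of $k$-mers always percolate [4], but simulations show that a few defects destroy percolation of long particles [5,6]. Aligned particles give an anisotropic conductivity, both on the lattice [7] and in the continuum [8].

Tarasevich, Laptev, Goltseva and Lebovka [9] simulated monolayers with both kinds of defect for $k\le32$ and $H=10^6$. For aligned deposition they obtained phase diagrams in the $(d_l,d_k)$-plane. Around the percolation curve they found a band in which $\sigma_y$ is high and $\sigma_x$ is low. To our knowledge, no law for the size of this band, or for the anisotropy at large $k$ and $H$, has been derived.

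Disorder correlated along one direction is known to produce continuously varying exponents through rare regions. Examples are the McCoy–Wu model [10,11], layered superfluids [12] and percolation with columnar disorder [13]. We borrow this idea. The additional difficulty here is that the rare conducting strips are finite, and they exchange current through a matrix containing shorter strips of all sizes.

In this paper, we obtain the conductivity exponents of the aligned model of [9] by proving matching upper and lower bounds. No simulations are used.

## 2. Methods

**Model.** Each site of $\mathbb Z^2$ is independently an impurity with probability $d_l<1$. Each position of a vertical $k$-mer receives an independent uniform arrival time. Positions are tried in the order of these times, and are accepted unless they contain an impurity or an already covered site. Independently, each site is *marked* with probability $d_k$. Covered unmarked sites are *conducting*, and all others are *insulating*. Different columns are independent. We assume $k\ge12$.

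We put $\sigma_l=1$ and $\sigma_k=H\ge1$. As in [9], a bond has conductance $H$, $2H/(H+1)$ or $1$ when two, one or none of its ends are conducting. Thus a bond with an insulating end has conductance in $[1,2]$.

The jamming coverage is known [3]:

$$\theta=ks^{k-1}\int_0^s\exp\Big(-2\sum_{j=1}^{k-1}\frac{s^j-z^j}{j}\Big)dz,\qquad s=1-d_l .$$

It has a positive limit when $k\to\infty$ and $kd_l$ has a finite limit. For $d_l=0$ this is Rényi's constant $0.7476\ldots$

A *path* uses nearest-neighbour steps, and a *$*$-path* may also use diagonal steps. We use planar duality: a rectangle has a top–bottom path in a set of sites if and only if it has no left–right $*$-path in the complement. The layer is *spanning* (*non-spanning*) if, in each direction, the probability that conducting sites cross the $L\times L$ square tends to 1 (to 0). The letters $c,C$ denote positive constants that may change from line to line.

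**Trial fields.** The bond conductances are stationary, ergodic, bounded and reflection-symmetric. By [14], the conductance $G$ of the $L\times L$ square between horizontal buses therefore converges almost surely to

$$\sigma_y=\inf_\phi\mathbb E\big[c_x(\nabla_x\phi)^2+c_y(1+\nabla_y\phi)^2\big].$$

Here $\phi$ is a stationary square-integrable field, and $c_x,c_y$ are the conductances of the bonds leaving the origin. The same holds for $\sigma_x$.

By the Cauchy–Schwarz inequality, $1/\sigma_y$ is at most the mean dissipation per site of any stationary divergence-free current with mean vertical component 1. Trial fields that are stationary only under a sublattice can be averaged over a period.

We also use an extremal-length bound [15]. Let $f\ge0$ be a *weight* on the sites such that every path between the buses has total weight at least $\ell$. Then

$$G\le\frac{16}{\ell^2}\Big(\sum_{\rm ins}f^2+H\sum_{\rm cond}f^2\Big).\tag{1}$$

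To see this, give the bond $zz'$ length $f(z)+f(z')$. Take as trial potential the distance from one bus, truncated at $\ell$ and divided by $\ell$.

**Columns.** A *gap* is a maximal run of uncovered sites in a column. A *barrier* is a position tried before all positions that overlap it.

**Lemma 1.** *There is an absolute constant $c_0>0$ such that the following hold in each column.*

1. *Given $g\le k$ consecutive sites are covered by a single $k$-mer with probability $\theta(k-g+1)/k$. At least one of them is covered with probability at most $\theta(1+g/k)$.*
2. *Given $\lfloor k/4\rfloor$ consecutive sites are all uncovered with probability at least $c_0$.*
3. *If $d_l=0$, then with probability at least $c_0$ just one gap meets given $k+1$ consecutive sites, and its length is at most $3k/4-2$.*
4. *An interval of $T$ sites contains no barrier with probability at most $(2/3)^{\lfloor T/3k\rfloor}$. The covering between two barriers depends only on the random variables on and between them.*

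*Proof.* Each position is occupied with probability $\theta/k$, which gives item 1.

Put $b=\lfloor k/4\rfloor$ and consider the sites $1,\dots,b$. If $d_l\ge1/k$, both $[1-b,0]$ and $[b+1,2b]$ contain an impurity with probability at least $(1-e^{-1/8})^2$. No $k$-mer fits between these impurities.

If $d_l<1/k$, consider the positions with lowest site in $[-3k,3k]$. Require that the earliest has its highest site in $[1-b,0]$, that the second earliest has its lowest site in $[b+1,2b]$, and that $[-2k,2k]$ has no impurity. This has probability at least $(b/(6k+1))^2(1-1/k)^{4k+1}\ge c_0$. Both $k$-mers are then deposited. They enclose a gap of length at most $3b-2$ and cover the rest of $[0,k]$. This proves items 2 and 3.

Among $3k$ consecutive positions, the earliest lies in the middle third with probability $1/3$, and it is then a barrier. Disjoint groups are independent. A barrier either contains an impurity or is deposited before all its competitors. In both cases the deposition on its two sides proceeds separately. ∎

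Item 4 also shows that the process is well defined on the infinite lattice.

**Chains of defects.** Let $\beta_w$ be the probability that a $*$-path of marked sites joins the origin to a site at sup-norm distance $w-1$. The inverse correlation length of the defects is

$$\tau(d_k)=-\lim_{w\to\infty}w^{-1}\ln\beta_w .$$

It is a characteristic of ordinary site percolation and does not depend on $k$ or $d_l$. The next lemma adapts standard arguments [16, Sec. 6.2].

**Lemma 2.** *For $0<d_k\le1$ the limit exists, and*

$$\frac{e^{-\tau w}}{16w}\le\beta_w\le8w\,e^{-\tau(w-1)},\qquad 1-(1-d_k)^3\le e^{-\tau}\le(2+\sqrt5)\,d_k.\tag{2}$$

*The function $\tau$ is continuous and non-increasing, and it decreases strictly where it is positive. A rectangle with $w$ columns and at least $2w-1$ rows has a marked left–right $*$-path with probability at least $e^{-\tau w}/(64w)$.*

*Proof.* Split a path at its first site at distance $m$. The van den Berg–Kesten inequality gives $\beta_{m+n}\le8\min(m,n)\beta_m\beta_n$. Hence $16w\beta_w$ is submultiplicative, which gives the limit and the lower bound on $\beta_w$.

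Let $t_r$ be the probability that the origin is joined to $(r,0)$. The Harris inequality gives $t_r^j\le\beta_{jr+1}$, so $t_r\le e^{-\tau r}$. By reflection and the Harris inequality, a given site at distance $r$ is reached with probability at most $t_{2r}^{1/2}\le e^{-\tau r}$. Summing over these sites gives the upper bound.

These bounds make the convergence locally uniform, so $\tau$ is continuous. An increasing event depending on finitely many sites satisfies $\mathbb P_{d^s}(A)\le\mathbb P_d(A)^s$ for $s>1$ [16, Theorem 2.38]. Hence $\tau(d^s)\ge s\tau(d)$, which gives the monotonicity.

Stepping repeatedly to one of the three neighbours on the right gives the lower bound on $e^{-\tau}$. In a shortest marked $*$-path, an axial step has at most one axial and two diagonal continuations. A diagonal step has at most two axial and three diagonal ones. The corresponding matrix has largest eigenvalue $2+\sqrt5$, which gives the upper bound.

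Finally, with probability at least $\beta_w/4$ the origin is joined to the right side of $[1-w,w-1]^2$ inside this box. The part of the path after its last visit to column 0 is the required crossing. ∎

**Cells.** Tile the lattice by cells $Q$ with $D$ columns and $T$ rows. Let $\hat Q$ be the union of $Q$ and its eight neighbours.

- $Q$ is *$S$-screened* if some weight on the insulating sites of $\hat Q$, with $\sum f^2\le S$, gives total weight at least 1 to every path in $\hat Q$ from $Q$ to the boundary $\partial\hat Q$.
- $Q$ is *linked* if no insulating $*$-path joins $Q$ to $\partial\hat Q$.

Put $\eta=6D(2/3)^{\lfloor T/3k\rfloor}$ and $\varepsilon=32^{-50}$. The following is a block argument of the usual type [16]. Its constants are absolute.

**Lemma 3.**

1. *If $\mathbb P(Q\text{ is not }S\text{-screened})+\eta\le\varepsilon$, the layer is non-spanning, $\sigma_y\le CST/D$ and $\sigma_x\le CSD/T$.*
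2. *If $\mathbb P(Q\text{ is not linked})+\eta\le\varepsilon$, the layer is spanning, $\sigma_y\ge cH/D^2$ and $\sigma_x\ge cH/T^2$.*

*Proof.* Call $Q$ *good* if it has the relevant property and every column of $\hat Q$ has a barrier in the $T$ rows above $\hat Q$ and in the $T$ rows below it. A cell fails to be good with probability at most $\varepsilon$. Goodness depends only on the variables in the surrounding $5\times5$ block of cells.

A top–bottom $*$-path in the square visits a self-avoiding chain of $N=\lfloor L/T\rfloor$ cells starting at the bottom. There are at most $L8^N$ such chains. If half of the cells of a chain are not good, at least $N/50$ of these have disjoint $5\times5$ blocks. The probability that this happens for some chain is at most $L16^N\varepsilon^{N/50}\to0$. So, with probability tending to 1, every top–bottom $*$-path visits at least $L/3T$ good cells. Likewise every left–right one visits at least $L/3D$.

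For item 1, add the weights of the good cells. The sum vanishes on conducting sites and has $\sum f^2\le CSL^2/(DT)$. Crossing paths have weight at least $L/3T$ or $L/3D$, according to direction. Now apply (1).

For item 2, every left–right $*$-path contains at least $L/27D$ conducting sites. By duality and Menger's theorem, there are at least $L/27D$ disjoint conducting top–bottom paths. Their total length is at most $L^2$, so $G\ge H(L/27D)^2/L^2$. The other direction is the same. ∎

## 3. Results

Define

$$\alpha=\min\Big\{1,\frac{\ln(1/\theta)}{\tau(d_k)}\Big\},\qquad M=\min\big\{k,H^{1/(2-\alpha)}\big\},$$

with $\alpha=1$ if $\tau=0$. Note that $M\to\infty$ exactly when both $k\to\infty$ and $H\to\infty$. The anisotropy parameter of [7,9], with its sign chosen as in [7], is $\delta=\ln(\sigma_y/\sigma_x)/\ln H$.

**Theorem 1.** *For each $d_k\in(0,1)$ there are constants $C$ and $M_0$ such that, for all $k$, $d_l$ and $H$ with $M\ge M_0$,*

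$$1\le\frac{\sigma_x}{\sigma_l}\le C,\qquad\frac{M^{2-2\alpha}}{(\ln M)^C}\le\frac{\sigma_y}{\sigma_l}\le M^{2-2\alpha}(\ln M)^C.$$

*Consequently,*

$$\boxed{\;\delta=2(1-\alpha)\min\Big\{\frac{\ln k}{\ln H},\frac1{2-\alpha}\Big\}+O\Big(\frac{\ln\ln M}{\ln H}\Big).\;}\tag{3}$$

The heuristic behind the proof is as follows. A run of $w$ covered columns has probability $\theta^w$, and defects cut it about once in $\ell=e^{\tau w}$ rows. So conducting strips of length $\ell\le k$ lie a distance $\ell^\alpha$ apart. Transfer of current between them allows $\sigma_y\sim\ell^{2-2\alpha}$, while their own resistance allows $\sigma_y\sim H\ell^{-\alpha}$. The best length is $\ell=M$.

**Theorem 2.** *There are absolute constants $c,C,\gamma>0$ such that:*

1. *For all $d_l$ and $d_k$, $\sigma_x\le C(\sigma_l+\sigma_k/k^2)$.*
2. *If $d_l+d_k\le c/k$, the layer is spanning, $\sigma_y\ge c\sigma_k$ and $\sigma_x\ge c\sigma_k/k^2$.*
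3. *If $d_l\ge C/k$ or $d_k\ge Ck^{-\gamma}$, the layer is non-spanning and $\sigma_x\le C\sigma_l$.*

Items 1 and 2 give $\delta=\min\{1,2\ln k/\ln H\}+O(1/\ln H)$ for a nearly perfect layer. This is (3) with $\alpha=0$.

In [9] the phase boundaries are the "geometrical" concentrations at which a conductivity equals $\sigma_g=\sqrt{\sigma_k\sigma_l}$. Both conductivities are non-increasing in $d_k$. We therefore put $d_k^y=\sup\{d_k:\sigma_y\ge\sigma_g\}$, with $\sup\emptyset=0$, and define $d_k^x$ likewise.

**Corollary (phase diagram).** *Let $k,H\to\infty$ with $\ln k/\ln H\to\kappa\in[0,\infty]$ and $\theta\to\theta_\infty>0$. Then $d_k^x$ and the percolation threshold in $d_k$ tend to zero.*

- *If $\kappa\le1/4$, then $d_k^y\to0$ as well.*
- *If $\kappa>1/4$, then eventually $\sigma_x<\sigma_g$ for all $d_k$, whereas $d_k^y\to d^*>0$. Here $d^*$ is the unique solution of*

$$\tau(d^*)=\frac{\ln(1/\theta_\infty)}{\alpha^*},\qquad\alpha^*=\min\Big\{\frac23,\,1-\frac1{4\kappa}\Big\}.\tag{4}$$

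*Proof.* The statements about $\sigma_x$ and percolation follow from Theorem 2. At fixed $d_k$, Theorem 1 gives $\ln\sigma_y/\ln H\to2(1-\alpha)\min\{\kappa,1/(2-\alpha)\}$, where $\alpha>0$ is evaluated at $\theta_\infty$. If $\kappa\le1/4$, this is less than $1/2$. If $\kappa>1/4$, it exceeds $1/2$ for $\alpha<\alpha^*$ and is less than $1/2$ for $\alpha>\alpha^*$. Lemma 2 shows that (4) has exactly one solution and that it separates these two cases. ∎

For example, $d_l=0$ and $\kappa\ge3/4$ give $e^{-\tau(d^*)}=(0.7476\ldots)^{3/2}\approx0.646$. By (2), $0.15<d^*<0.30$.

### 3.1. Transverse conductivity and connectivity: proof of Theorem 2

A *slab* is a set of consecutive rows. A column is *blank* in a slab if it has no covered site there. For an integer $B$, let $\chi_j(y)=\max\{0,1-|y/B-j|\}$, so that $\sum_j\chi_j=1$.

*Item 1.* Take $B=\lfloor k/12\rfloor$. Let $X_j(x)$ be the last blank column at or before $x$ in the slab $|y-jB|\le B$. By Lemma 1, $\mathbb E(x-X_j(x))^2\le C$. Use the trial potential $u=\sum_j\chi_j(y)X_j(x)$. Its horizontal increments have bounded mean square, and they vanish unless the bond has an uncovered end. Its vertical increments equal $\sum_j(\chi_j(y+1)-\chi_j(y))(X_j(x)-x)$ and have mean square at most $C/B^2$. Hence $\sigma_x\le C(1+H/k^2)$.

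*Item 2.* First let $d_l=d_k=0$. Gaps have length at most $k-1$, so $\theta\ge1/2$. Two gaps in one column are separated by at least $k$ sites. A gap therefore touches, diagonals included, at most one gap in each adjacent column. So insulating $*$-clusters are chains with one gap per column.

Follow such a chain in one direction. With probability at least $c_0$, the next gap is absent or has length at most $3k/4-2$. In the latter case, a single $k$-mer covers all its neighbours in the following column with probability at least $\theta/4\ge1/8$. Thus every two columns stop the chain with conditional probability at least $c_0/8$.

Take $T=Dk$. At most $D(D+1)$ gaps meet $Q$, and a chain from $Q$ to $\partial\hat Q$ must continue through $D$ further columns. So $Q$ fails to be linked with probability at most $2D(D+1)(1-c_0/8)^{\lfloor D/2\rfloor}$. Adding impurities and marks changes the configuration in $\hat Q$ with probability at most $\eta+25D^2k(d_l+d_k)$. Choose $D$ large, then $c$ small, and apply Lemma 3.

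*Item 3.* Divide $\hat Q$ into slabs of $B<T/2$ rows, the last possibly incomplete. Call the leftmost and the rightmost $D$ columns of $\hat Q$ its *flanks*. A path that meets three consecutive slabs crosses the middle one. Hence:

> **(A)** Every path in $\hat Q$ from $Q$ to $\partial\hat Q$ either crosses a complete slab vertically, or stays in two consecutive slabs and traverses a flank.

Take $T=Dk$ and $B=\lfloor k/8\rfloor$, so there are at most $CD$ slabs. Except with probability $CD(1-c_0)^D$, each flank has a blank column in each pair of consecutive slabs. Fix $D$ so that this probability and $\eta$ are both below $\varepsilon/3$, and put $\gamma=1/(3D)$.

A complete slab lacks an entirely insulating row with probability at most $\min\{\exp(-Bd_k^{3D}),\,3D\theta\}$. Also $\theta\le2e^{-kd_l/2}$, since a covered site is an end of an impurity-free run of at least $k/2$ sites. Under either hypothesis, with $C$ large, all complete slabs therefore have such a row except with probability $\varepsilon/3$.

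By (A), the weight equal to 1 on all insulating sites then screens $Q$, with $S=9DT$. Lemma 3 gives the claim. ∎

Item 3 proves the bound on $\sigma_x$ in Theorem 1. From now on $d_k\in(0,1)$ is fixed, $M$ is large and $\Lambda=\ln M$. We write $U\lesssim V$ for $U\le\Lambda^CV$, where $C$ depends only on $d_k$.

### 3.2. Longitudinal conductivity: lower bound

For $\alpha=1$ the bound follows from $\sigma_y\ge1$. So let $\alpha<1$; then $\tau>0$ and $\theta=e^{-\alpha\tau}$. Put

$$B=\lfloor M/\Lambda\rfloor,\qquad w=1+\lceil(\Lambda+\ln\Lambda)/\tau\rceil .$$

Cut each slab $|y-jB|\le B$ into windows of $w$ columns. A window is fully covered with probability at least $\theta^w(1-2B/k)^w\ge cM^{-\alpha}/\Lambda$. Independently, it has a marked left–right $*$-path with probability at most $(2B+1)\beta_w\le1/2$.

Hence the windows of one slab contain conducting top–bottom paths independently, with some probability $p\gtrsim M^{-\alpha}$. In each such window select one self-avoiding path of this kind by a fixed rule, and call it a *wire*.

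For a lattice face in slab $j$, let $\psi_j$ be the left coordinate of the last window whose wire lies to the left of that face. For a face with centre $(x,y)$ put

$$\psi=\sum_j\chi_j(y)\psi_j=x+\sum_j\chi_j(y)(\psi_j-x).$$

Let the current through a bond be the difference of $\psi$ between its two adjacent faces. This current is divergence-free. Its mean vertical component is 1, because $\psi-x$ is stationary under a sublattice.

The current through a bond is a sum of at most five terms of two types.

- Terms due to the variation of $\chi_j$ are bounded by $|\psi_j-x|/B$. Their mean square is at most $C(w/pB)^2$.
- Terms due to a jump of $\psi_j$ occur only on wires, where the conductance is $H$. A bond lies on a wire of slab $j$ with probability at most $p$. The jump is the distance to the previous window with a wire. It is independent of the present window and has mean square at most $C(w/p)^2$.

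Since $H\ge M^{2-\alpha}$, we obtain

$$\frac1{\sigma_y}\le Cw^2\Big(\frac1{p^2B^2}+\frac1{pH}\Big)\lesssim M^{2\alpha-2}.$$

### 3.3. Longitudinal conductivity: upper bound

We must now exclude any better route for the current. We construct a random insulating cut across a slab, spread as evenly as the defects permit.

Put $W=\lceil\Lambda^2\rceil$. Let $n$ be the largest integer such that $B=2W\cdot2^n\le M/\Lambda^2$. Then $M\lesssim2^n\le M$ and $n\le2\Lambda$.

**Lemma 4.** *On a rectangle with $J$ columns and $B$ rows there is a random weight $f$ that gives every top–bottom path total weight at least 1, and satisfies*

$$\mathbb E\sum_{\rm ins}f^2\lesssim JM^{1-2\alpha},\qquad\mathbb E\sum_{\rm cond}f^2\lesssim JM^{-1-\alpha}.$$

*Moreover, $f$ is non-zero on some conducting site with probability $\lesssim JM^{-\alpha}$.*

*Proof. Step 1: walls.* Extend the rectangle to the right as a slab. The blank columns divide it into *walls* of widths $w_i\ge0$, and wall 0 starts at the left side. The walls are independent and identically distributed. We retain walls $0,\dots,J$; with the blank columns between them, they cover the rectangle.

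A column is non-blank with probability at most $\min\{1-c_0,\theta(1+\Lambda^{-2})\}$, and $\theta\le e^{-\alpha\tau}$. Therefore

$$\mathbb P(w_i=w)\le3e^{-\alpha\tau w}\quad(w\le W),\qquad\mathbb E[w_i;\,w_i>W]\le M^{-2}.\tag{5}$$

Divide the slab into $2^n$ *floors* of $2W$ rows each. A floor is a *gate* of a wall if a marked $*$-path crosses the wall within that floor. Every floor is a gate of a wall of zero width.

Call a wall *solid* if $w_i>W$ or it has no gate, and in that case set $m_i=n+1$. Otherwise, let $m_i$ be the least $m\ge0$ such that every dyadic block of $2^m$ floors contains a gate. We claim that, with $K=\Lambda^6$,

$$\mathbb P(m_i>m)\le K2^{-\alpha m},\qquad0\le m\le n.\tag{6}$$

Suppose that $w_i\le W$ and $e^{\tau w_i}\le2^m/(192W\Lambda)$. By Lemma 2, the floors are then gates independently with probability at least $3\Lambda2^{-m}$. So some block of $2^m$ floors lacks a gate with probability at most $2^ne^{-3\Lambda}\le M^{-2}$. By (5) and Markov's inequality for $e^{\alpha\tau w_i}$, the supposition fails with probability at most $M^{-2}+576W(W+1)\Lambda2^{-\alpha m}$. This proves (6).

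Summing (6) gives

$$\mathbb E\big[2^{\alpha(m_i-l)};\,m_i>l\big]\le4nK2^{-\alpha l},\qquad0\le l\le n.\tag{7}$$

*Step 2: the random cut.* Fix the monolayer. For each level $l=0,\dots,n-1$ put

$$r_l=\big\lceil2^{\alpha l}/(n^2K)\big\rceil .$$

Choose independently a fair coin $\xi_l$, a uniform $\rho_l\in\{1,\dots,r_l\}$ and a uniform $t_l\in(0,1)$. Denote this auxiliary probability by $\mathbb P'$.

Wall $i$ is *active* at level $l$ if $m_i>l$. Between consecutive active walls $i<i'$, assign the indices below $i+t_l(i'-i)$ to $i$ and the others to $i'$. Assign indices before the first or after the last active wall to that wall. If $j$ is assigned to $i$ and $|j-i|<\rho_l$, call $i$ the *guide* of $j$ at level $l$. Otherwise $j$ has no guide at that level. An active wall is its own guide.

For each wall $j$ we choose nested dyadic blocks $I_n(j)\supset\dots\supset I_0(j)$, starting from the whole slab. The block $I_l(j)$ is one half of $I_{l+1}(j)$:

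- If $j$ has a non-solid guide at level $l$, take the lower half if it contains a gate of that guide, and the upper half otherwise.
- In all other cases, the coin $\xi_l$ selects the half.

If $j$ is not solid, $I_{m_j}(j)$ contains a gate of $j$, and $j$ guides itself at all lower levels. So the floor $I_0(j)$ is a gate. If $j$ is solid, $I_0(j)$ is uniformly distributed.

The cut $\Gamma$ consists of three kinds of piece:

- in each non-solid wall $j$, a marked crossing within the floor $I_0(j)$;
- in each solid wall $j$, the lowest row of $I_0(j)$;
- in the blank column between walls $j$ and $j+1$, the smallest dyadic block containing $I_0(j)$ and $I_0(j+1)$.

The set $\Gamma$ contains a left–right $*$-path, so it meets every top–bottom path of the rectangle. Thus $f(z)=\mathbb P'(z\in\Gamma)$ gives each such path weight at least 1. Conducting sites of $\Gamma$ occur only in solid walls.

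*Step 3: the cut is spread out.* Fix $j$ and $m$. Let $\nu_i$ count the levels $l$ with $m\le l<n$, $l<m_i$ and $|i-j|<r_l$. Put $Y_m=\prod_i2^{\alpha\nu_i}$.

At a level counted by no $\nu_i$, the coin always decides. If there are $a$ such levels in $[m,n)$, then $a\ge0$ and $a\ge n-m-\sum_i\nu_i$. So $I_m(j)$ takes each value with probability at most $2^{-a}\le2^{-\alpha a}\le2^{-\alpha(n-m)}Y_m$. Summing over the sites of one column gives

$$\sum_z\mathbb P'\big(z\in I_m(j)\big)^2\le2W\,2^m\,2^{-\alpha(n-m)}\,Y_m.\tag{8}$$

The factors of $Y_m$ are independent. For $i\ne j$, let $l_i$ be the least level $l\ge m$ with $r_l>|i-j|$; if there is none, $\nu_i=0$. Then $\nu_i\le\max\{0,m_i-l_i\}$, and (7) gives

$$\mathbb E\,2^{\alpha\nu_i}\le1+4nK2^{-\alpha l_i}.$$

At most $2(r_l-1)\le2^{\alpha l+1}/(n^2K)$ indices have $l_i=l$. The product of these expectations is therefore at most $e^8$. The factor $i=j$ contributes at most $1+4nK$. Hence

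$$\mathbb E\,Y_m\lesssim1.\tag{9}$$

Next, let $q_l$ be the $\mathbb P'$-probability that $j$ and $j+1$ differ in their guide at level $l$; having no guide counts as one possible value. A difference requires either one particular value of $\rho_l$, or a dividing point between $j$ and $j+1$. The latter has probability $1/(i'-i)$, where $i\le j<i'$ are consecutive active walls. So

$$q_l^2\le\frac4{r_l^2}+4\sum_{\substack{i\le j<i'\\ i'-i\le r_l}}\frac{\mathbf 1\{m_i>l,\ m_{i'}>l\}}{(i'-i)^2}.$$

Multiply by $Y_{l+1}$ and take expectations. By (7), the factors $i$ and $i'$, with their indicators, contribute at most $4nK2^{-\alpha l}$ each. The remaining factors are bounded as in (9). The sum of $(i'-i)^{-2}$ over the pairs is at most $1+\ln r_l$. Therefore

$$\mathbb E\big[q_l^2\,Y_{l+1}\big]\lesssim2^{-2\alpha l}.\tag{10}$$

*Step 4: summation.* Consider the blank column between walls $j$ and $j+1$. If their guides agree at all levels, its piece of $\Gamma$ is $I_0(j)$. If $l$ is the highest level at which they differ, the piece lies in $I_{l+1}(j)$. This block depends only on the auxiliary variables of levels above $l$. Thus

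$$f(z)\le\mathbb P'\big(z\in I_0(j)\big)+\sum_{l<n}q_l\,\mathbb P'\big(z\in I_{l+1}(j)\big).$$

By the Cauchy–Schwarz inequality and (8)–(10), the expected sum of $f^2$ over this column is

$$\lesssim2^{-\alpha n}+\sum_{l<n}2^l\,2^{-\alpha(n-l)}\,2^{-2\alpha l}\lesssim M^{1-2\alpha}.$$

A non-solid wall has at most $W$ columns. By (8) and (9), its expected contribution is $\lesssim M^{-\alpha}\le M^{1-2\alpha}$.

A solid wall contributes $w_j2^{-n}$. By (5) and (6), $\mathbb E[w_j;\text{solid}]\lesssim M^{-\alpha}$ and $\mathbb P(\text{solid})\lesssim M^{-\alpha}$. Summing over the walls proves the lemma. ∎

*Completion of the proof of Theorem 1.* There are two cases.

Suppose first that $M=H^{1/(2-\alpha)}$. Stack $\lfloor L/B\rfloor$ slabs in the $L\times L$ square and add their weights. Every top–bottom path then has weight at least $\lfloor L/B\rfloor$. Taking expectations in (1) and letting $L\to\infty$ gives

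$$\sigma_y\lesssim B\big(M^{1-2\alpha}+HM^{-1-\alpha}\big)\lesssim M^{2-2\alpha}.$$

Now suppose that $M=k$. The contrast may be arbitrarily large, so the cut must avoid solid walls altogether. Use cells with

$$T=kW,\qquad D=\lceil M^\alpha\Lambda^{-A}\rceil,$$

where the constant $A$ is fixed below. Then $\eta\to0$. Since $\theta\le1-c_0$, the exponent $\alpha$ is bounded below in terms of $d_k$, so $D\ge M^c$.

Divide $\hat Q$ into slabs of $B$ rows. Their number is $\lesssim1$. Add the weights of Lemma 4 for the complete slabs. The probability that the sum is non-zero on a conducting site is $\lesssim DM^{-\alpha}$, which tends to zero for a sufficiently large $A$. By Markov's inequality, with probability tending to 1 the sum also satisfies

$$\sum f^2\lesssim DM^{1-2\alpha}\lesssim M^{1-\alpha}.$$

Add a further weight $2/(c_0D)$ on every insulating site of $\hat Q$. Its sum of squares is at most $CT/D\lesssim M^{1-\alpha}$. By Lemma 1 and the Chernoff bound, each flank has at least $c_0D/2$ blank columns in each pair of consecutive slabs, except with probability $\lesssim e^{-c_0D/8}$. On this event, a path that traverses a flank within two slabs has weight at least 1.

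By (A), $Q$ is therefore $S$-screened with $S\lesssim M^{1-\alpha}$, with probability tending to 1. All these estimates are uniform in $d_l$ and $H$. Lemma 3 gives

$$\sigma_y\le CST/D\lesssim M^{2-2\alpha}.\qquad∎$$

## 4. Conclusion

For long aligned $k$-mers with a fixed concentration of defects, we have determined both conductivities up to logarithmic factors, for any relation between large $k$ and large $H$. The anisotropy obeys Eq. (3). Its exponent varies continuously with $d_k$, and depends on the impurities only through the jamming coverage. When $\tau(d_k)>\ln(1/\theta)$, the longitudinal conductivity grows as a power of $M$ although the layer does not percolate.

The phase diagram changes its character at $\ln k/\ln H=1/4$. Below this value, both geometrical concentrations collapse to zero together with the percolation threshold. Above it, and for bounded $kd_l$, the band found in [9] opens into the whole interval $0\le d_k<d^*$ given by Eq. (4). The longest particles simulated in [9] have $\ln k/\ln H\approx0.251$, which is just at this boundary.

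The logarithmic factors have not been optimized, so the bounds do not give numerical predictions at $k\le32$. The exact power of $k$ in the percolation threshold remains open, and isotropic deposition is not treated here.
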